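\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newenvironment{rem}{\begin{remark}\rm}{\end{remark}}

\newcommand{\calF}{\mathcal{F}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title[Fewnomial lower bounds for almost every support]{Fewnomial lower bounds\\
  for almost every support}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
 Let $T_k$ be the largest number of non-degenerate positive solutions to a
 system of $k$ trinomials in $k$ variables.
 We show that for $k$ fixed, a random set of $n{+}k{+}1$ monomials in $n$
 variables supports a system with at least $T_k\,(n/9k)^k$ positive solutions,
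 with probability tending to $1$ as $n$ grows.
 The order $n^k$ in the fewnomial bound of Bihan and Sottile is thus attained
 by typical supports.
 Since $T_k$ bounds the number of positive solutions to every system with
 $k{+}1$ monomials, an estimate for the coefficient of $n^k$ which holds only
 for large $n$, and only for a positive proportion of supports, already gives
 a bound for all fewnomial systems.
 We do not improve the known upper bounds.
\end{abstract}
\maketitle

%
\section*{Introduction}
%

Khovanskii~\cite{Kh80} bounded the number of non-degenerate positive solutions
to a system of $n$ polynomials in $n$ variables in terms of its number
$n{+}k{+}1$ of monomials.
By passing to a Gale dual system in $k$ variables, Bihan and Sottile~\cite{BS07}
obtained the smaller bound
\[
   \tfrac{e^2+3}{4}\, 2^{\binom{k}{2}}n^k\,, \leqno{(*)}
\]
whose constant was recently lowered to $\frac32$, for $n\geq2$, by Wang and
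Wang~\cite{WW}.

The factor $n^k$ in $(*)$ is necessary.
Bihan, Rojas, and Sottile~\cite{BRS} found systems with
$\lfloor\frac{n+k}{k}\rfloor^k$ positive solutions, and further constructions
were given by Bihan, Santos, and Spaenlehauer~\cite{BSS}.
Systems with $\binom{n+k}{k}$ positive solutions are due to Bihan~\cite{Bi26}
and to Wang and Wang~\cite{WW}.
For these lower bounds the support is chosen along with the coefficients, and
that choice matters.
When $k=1$ the maximum is $n{+}1$~\cite{Bi07}, but a support consisting of a
simplex and an interior point allows only two positive solutions (the optimal
bounds for $k=1$ are in~\cite{BDF}).

The factor $2^{\binom{k}{2}}$ is expected to be far too large~\cite{BS07}, and
the central problem is to replace it by a singly exponential function of $k$.
There are two natural ways to ask for less.
One may fix $k$ and bound only the leading coefficient as $n\to\infty$, allowing
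arbitrary terms of lower order.
One may also discard a set of exceptional supports.
We show that the problem remains as hard after both concessions.

Write $X(\calW)$ for the largest number of non-degenerate positive solutions to
a system with support $\calW\subset\R^n$, and $X(n,k)$ for the maximum of
$X(\calW)$ when $|\calW|=n{+}k{+}1$.
Let $T_k$ be the corresponding maximum for $k$ trinomials in $k$ variables.
Exponents are real throughout.
A {\it random support} is a set $\calW=\{0,w_1,\dotsc,w_{n+k}\}$, where the
$w_i$ are independent standard Gaussian vectors in $\R^n$.
The following combines Theorems~\ref{T:worst} and~\ref{T:random}.\medskip

\noindent{\bf Theorem.}
{\em
 Fix $k\geq1$.
 For every $n$ we have $X(n,k)\geq T_k\lfloor\frac{n+k}{2k}\rfloor^k$.
 With probability tending to $1$ as $n\to\infty$, a random support satisfies
 \[
     X(\calW)\ \geq\ T_k\,\Bigl(\frac{n}{9k}\Bigr)^k.
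 \]
}\medskip

Together with $(*)$, this shows that $X(\calW)$ has order exactly $n^k$ for
typical supports.
The factor $T_k$ gives more, as it bounds the number of solutions to every
system with $k{+}1$ monomials (Lemma~\ref{L:trinomial}).\medskip

\noindent{\bf Corollary.}
{\em
 Fix $k$, and suppose that the probability that a random support satisfies
 $X(\calW)\leq\gamma_k\,n^k$ does not tend to $0$ as $n\to\infty$.
 Then every system with $k{+}1$ monomials, in any number of variables, has at
 most $(9k)^k\gamma_k$ non-degenerate positive solutions.}\medskip

Thus an estimate $\gamma_k=k^{O(k)}$ would give the bound $N^{O(N)}$ for all
systems with $N$ monomials, and an estimate $\gamma_k=2^{O(k)}/k!$ would give the
bound $2^{O(N)}$.
Random coefficients behave differently.
For these, B\"urgisser, Erg\"ur, and Tonelli-Cueto~\cite{BET} bounded the
expected number of positive solutions by $2^{1-n}\binom{N}{n}$, whatever the
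support.

These results fall short of the central problem.
We neither remove nor reduce the factor $2^{\binom{k}{2}}$, and we do not
determine $T_k$.
(It is known that $T_1=2$ and $T_2=5$~\cite{Ha02,LRW03}, and products of
univariate trinomials give $T_k\geq2^k$.)
Nor does the first inequality of the theorem improve upon $\binom{n+k}{k}$ for
these values of $T_k$.
Its role is to transfer the unknown extremal number $T_k$ to the coefficient of
$n^k$.\smallskip

Solving a system of $k$ trinomials amounts to writing a point of $\R^k$ as a sum
of $k$ points, one on each of $k$ curves.
We replace each curve by one which runs back and forth along it $m$ times, which
multiplies the number of solutions by $m^k$.
The new curves are smoothed polygons, in the spirit of Viro's logarithmic
patchworking~\cite{Vi01}.
Their edge directions are partial sums of Gale dual vectors, which for $k=1$ are
the quantities used in~\cite{BDF}.
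The system being copied may be very ill-conditioned, and a random support
supplies the required vectors only approximately.
We keep the errors from accumulating with a feedback rule borrowed from
second-order sigma-delta quantization~\cite{DD03}.

Section~\ref{S:Gale} contains the form of Gale duality that we use and the
reduction to trinomials.
We multiply solutions in Section~\ref{S:multiply}, and treat random supports in
Section~\ref{S:random}.

%
\section{Polynomial systems and Gale systems}\label{S:Gale}
%

Let $\calW=\{0,w_1,\dotsc,w_{n+k}\}$ span $\R^n$.
A {\it system with support $\calW$} consists of $n$ real linear combinations of
the functions $1,z^{w_1},\dotsc,z^{w_{n+k}}$ on the positive orthant $\R^n_>$.
A solution is {\it non-degenerate} if the Jacobian matrix is invertible there.
By the implicit function theorem, finitely many non-degenerate solutions persist
under any perturbation of the equations that is sufficiently $C^1$-small near
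them.
We use this freely.
We write $|\cdot|$ for the maximum norm on $\R^k$, and $e_1,\dotsc,e_k$ for its
standard basis.

Let $A$ be an $(n{+}k)\times k$ matrix whose columns are a basis for the space of
linear relations among $w_1,\dotsc,w_{n+k}$.
Its rows $a_1,\dotsc,a_{n+k}\in\R^k$ form a {\it Gale dual} of $\calW$.
The map $z\mapsto(z^{w_1},\dotsc,z^{w_{n+k}})$ is a diffeomorphism from $\R^n_>$
onto
 \begin{equation}\label{Eq:orbit}
   Y\ :=\ \Bigl\{t\in\R^{n+k}_> \;\Big|\;
           \sum_{i=1}^{n+k} a_i\log t_i=0\Bigr\}\,.
 \end{equation}
Under this map, the non-degenerate solutions to a system with support $\calW$
become the points where $Y$ meets an affine $k$-plane transversally.
In particular, $X(\calW)$ depends only upon the column span of $A$.

The next statement is the Gale duality of~\cite[\S2]{BS07}, applied with
repeated linear factors.

\begin{prop}\label{P:Gale}
 Let $I_1,\dotsc,I_r$ be disjoint non-empty subsets of $\{1,\dotsc,n{+}k\}$ and
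 set $v_j:=\sum_{i\in I_j}a_i$.
 Let $(q_1,\dotsc,q_r)\colon\R^k\to\R^r$ be an injective affine map and let
 $c\in\R^k$.
 Then the system
 \begin{equation}\label{Eq:Gale}
   \sum_{j=1}^r v_j\log q_j(y)\ =\ c
 \end{equation}
 has at most $X(\calW)$ non-degenerate solutions in the polyhedron where every
 $q_j$ is positive.
\end{prop}

\begin{proof}
 Set $p_i:=q_j$ if $i\in I_j$, and $p_i:=1$ if $i$ lies in no $I_j$.
 Then~\eqref{Eq:Gale} reads $\sum_i a_i\log p_i(y)=c$.
 As the $a_i$ span $\R^k$, we may multiply the $p_i$ by positive constants to
 make $c=0$.
 Now $p=(p_1,\dotsc,p_{n+k})$ parametrizes an affine $k$-plane $L$, and $y$ is a
 non-degenerate solution exactly when $L$ meets $Y$ transversally at $p(y)$.
 Substituting $t_i=z^{w_i}$ into $n$ affine equations for $L$ gives a system
 with support $\calW$ having one non-degenerate solution for each such point.
\end{proof}

We call~\eqref{Eq:Gale} a {\it Gale system}.
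Trinomial systems have a convenient normal form in terms of the function
\[
   \ell(s)\ :=\ \log(1+e^s)\,.
\]

\begin{lemma}\label{L:trinomial}
 \
 \begin{enumerate}
  \item There are vectors $u_1,\dotsc,u_k,c\in\R^k$ such that the system
   \begin{equation}\label{Eq:normal}
     \sum_{i=1}^k\bigl(\sigma_i u_i+\ell(\sigma_i)e_i\bigr)\ =\ c
   \end{equation}
   has at least $T_k$ non-degenerate solutions $\sigma\in\R^k$.

  \item A system of $n$ polynomials in $n$ variables with $N{+}1$ monomials has
   at most $T_N$ non-degenerate positive solutions.
 \end{enumerate}
\end{lemma}

\begin{proof}
 (1) Take a system of $k$ trinomials with $T_k$ non-degenerate positive
 solutions.
 Each trinomial has coefficients of both signs, so the $i$th equation may be
 written as $b_iz^{\alpha_i}=1+d_iz^{\beta_i}$ with $b_i,d_i>0$.
 After a perturbation, $\beta_1,\dotsc,\beta_k$ are linearly independent.
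 Then the functions $\sigma_i:=\log(d_iz^{\beta_i})$ are global coordinates on
 $\R^k_>$, and the $i$th equation states that $\ell(\sigma_i)$ equals an affine
 function of $\sigma$.
 This is~\eqref{Eq:normal}.

 (2) We may assume that the support contains $0$.
 We may also assume that it spans $\R^n$, as there is otherwise no
 non-degenerate solution.
 By~\eqref{Eq:orbit}, the system is equivalent to a system
 $U\log t+Vt=c$ on $\R^N_>$, where $U$ and $V$ are $N\times N$ matrices.
 As $\varepsilon\to0^+$, the function $\varepsilon^{-1}\log(1+\varepsilon t_i)$
 converges to $t_i$ in $C^1$ on compact sets.
 For $\varepsilon$ small we may therefore substitute it for $t_i$ in the term
 $Vt$ without losing non-degenerate solutions.
 In the variables $x_i:=\varepsilon t_i$, the result is a system
 \[
    U\log x\ +\ V'\log(1+x)\ =\ c'\,,
 \]
 with logarithms taken coordinatewise.
 Perturb $V'$ to be invertible, multiply by its inverse, and exponentiate.
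 We obtain $N$ equations $1+x_i=b_ix^{\alpha_i}$, which are trinomials after a
 perturbation of the $\alpha_i$.
\end{proof}

%
\section{Multiplying the solutions to a trinomial system}\label{S:multiply}
%

Fix $k$ and a system~\eqref{Eq:normal} with $T_k$ non-degenerate solutions.
For $i=1,\dotsc,k$, define a sequence of points in $\R^k$ by
\[
   Q_{i,j}\ :=\ \begin{cases}
      -u_i   &\mbox{if } j\equiv0\pmod 4\,,\\
       0     &\mbox{if $j$ is odd}\,,\\
      u_i+e_i&\mbox{if } j\equiv2\pmod 4\,,
   \end{cases}
   \qquad\mbox{for}\quad j\geq0\,,
\]
and set $Q_{i,-1}:=Q_{i,0}$.
Given $\eta>0$ and a positive integer $m$, we say that points $P_{i,j}\in\R^k$,
for $1\leq i\leq k$ and $-1\leq j\leq 2m$, are {\it $\eta$-admissible} if
\[
   P_{i,-1}\ =\ P_{i,0}\ =\ Q_{i,0}
   \qquad\mbox{and}\qquad |P_{i,j}-Q_{i,j}|\ \leq\ \eta
   \quad\mbox{for all } i,j\,.
\]
Their {\it second differences} are the $2km$ vectors
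 \begin{equation}\label{Eq:second}
   v_{i,j}\ :=\ P_{i,j+1}-2P_{i,j}+P_{i,j-1}
   \qquad\mbox{for}\quad 1\leq i\leq k\,,\quad 0\leq j<2m\,.
 \end{equation}
Set $K:=2\max_i|u_i|+3$.
The second differences of the points $Q_{i,j}$ are among $u_i$, $e_i$,
$-2(u_i+e_i)$, and $2u_i$, so they have norm at most $K{-}1$.
Hence $|v_{i,j}|\leq K$ when $\eta\leq\frac14$.

\begin{thm}\label{T:multiply}
 There are numbers $\tau>0$ and $0<\eta\leq\frac14$, independent of $m$, with
 the following property.
 If the $v_{i,j}$ are the second differences of $\eta$-admissible points, then
 for some $c'\in\R^k$ the Gale system
 \begin{equation}\label{Eq:big}
   \sum_{i=1}^k\sum_{j=0}^{2m-1} v_{i,j}\log\bigl(1+e^{-j\tau}y_i\bigr)\ =\ c'
 \end{equation}
 has at least $T_k\,m^k$ non-degenerate solutions in $\R^k_>$.
\end{thm}

We first deduce the lower bound for $X(n,k)$.

\begin{thm}\label{T:worst}
 For all $n,k\geq1$ we have $X(n,k)\geq T_k\lfloor\frac{n+k}{2k}\rfloor^k$.
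\end{thm}

\begin{proof}
 Set $m:=\lfloor\frac{n+k}{2k}\rfloor$, which we may assume is positive, and
 apply Theorem~\ref{T:multiply} with $P_{i,j}=Q_{i,j}$.
 Let $A$ be the matrix whose rows are the $2km$ vectors $v_{i,j}$, followed by
 $n{+}k{-}2km$ zero rows.
 A small generic perturbation of $A$ preserves the $T_km^k$ non-degenerate
 solutions to~\eqref{Eq:big}.
 The column span of $A$ is then a $k$-plane in $\R^{n+k}$ containing no standard
 basis vector and no difference of two of them.
 Thus the images $w_1,\dotsc,w_{n+k}$ of the standard basis vectors in the
 quotient $\R^n$ are distinct and non-zero, and the rows of $A$ are a Gale dual
 of $\{0,w_1,\dotsc,w_{n+k}\}$.
 The theorem follows from Proposition~\ref{P:Gale}.
\end{proof}

\subsection{Proof of Theorem~\ref{T:multiply}}
Write $g_i(s):=su_i+\ell(s)e_i$, so that~\eqref{Eq:normal} is the system
$G(\sigma)=c$ with $G(\sigma):=\sum_i g_i(\sigma_i)$.
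Choose $S>0$, $\delta>0$, and $T_k$ disjoint closed balls in $(-S,S)^k$, centered
at non-degenerate solutions, such that on the boundary of each ball we have
$|G-c|>2\delta$ and the map $G-c$ has degree $\pm1$.
Homotopy invariance of the degree gives the following.

\begin{lemma}\label{L:degree}
 Suppose that $H\colon[-S,S]^k\to\R^k$ is continuous with $|H-G|\leq\delta$, and
 that $|c''-c|\leq\delta$.
 Then $H$ takes the value $c''$ in each of the $T_k$ balls.
\end{lemma}

Next choose $\tau>2S$, and after that $0<\eta\leq\frac14$, so that
 \begin{equation}\label{Eq:choices}
   \frac{2Ke^S}{e^\tau-1}\ \leq\ \frac{\delta}{2k}
   \qquad\mbox{and}\qquad
   (\tau+6S+4)\,\eta\ \leq\ \frac{\delta}{2k}\,.
 \end{equation}
Given $\eta$-admissible points, consider the curves
\[
   \varphi_i(s)\ :=\ \tau P_{i,0}\ +\ \sum_{j=0}^{2m-1}\ell(s-j\tau)\,v_{i,j}
   \qquad\mbox{for}\quad i=1,\dotsc,k\,.
\]

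\begin{lemma}\label{L:laps}
 Let $j$ be odd with $1\leq j<2m$, and set $\epsilon_j:=(-1)^{(j-1)/2}$.
 Then
 \[
    |\varphi_i(j\tau+\sigma)-g_i(\epsilon_j\sigma)|\ \leq\ \delta/k
    \qquad\mbox{for}\quad |\sigma|\leq S\,.
 \]
\end{lemma}

\begin{proof}
 We drop the index $i$ from $P_{i,j}$, $Q_{i,j}$, and $v_{i,j}$.
 Write $\ell(s)=s_++\rho(s)$, where $s_+:=\max(s,0)$ and
 $\rho(s):=\log(1+e^{-|s|})$, so that $0<\rho(s)\leq e^{-|s|}$.
 Since $P_{-1}=P_0$, we have $v_0+\dotsb+v_h=P_{h+1}-P_h$.
 The piecewise linear curve $\tau P_0+\sum_h(s-h\tau)_+v_h$ therefore has slope
 $P_{h+1}-P_h$ on $[h\tau,(h{+}1)\tau]$ and passes through $\tau P_h$ at
 $s=h\tau$, for $0\leq h<2m$.
 At $s=j\tau+\sigma$ its value is $\tau P_j+\sigma(P_j-P_{j-1})+\sigma_+v_j$.
 Hence
 \begin{equation}\label{Eq:corner}
   \varphi_i(j\tau+\sigma)\ =\
     \tau P_j+\sigma(P_j-P_{j-1})+\ell(\sigma)v_j
     \ +\ \sum_{h\neq j}\rho\bigl(\sigma+(j-h)\tau\bigr)v_h\,.
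 \end{equation}
 The last sum has norm at most
 $2K\sum_{d\geq1}e^{S-d\tau}=2Ke^S/(e^\tau-1)$.

 Replace each $P_h$ by $Q_h$ in the first three terms of~\eqref{Eq:corner}.
 As $0<\ell(\sigma)\leq S+1$, this changes their sum by at most
 \[
   \tau\eta+2S\eta+4(S+1)\eta\ =\ (\tau+6S+4)\eta\,.
 \]
 Because $j$ is odd, $Q_j=0$ and $Q_{j+1}+Q_{j-1}=e_i$.
 When $j\equiv1\pmod4$, the three terms become
 $\sigma u_i+\ell(\sigma)e_i=g_i(\sigma)$.
 When $j\equiv3\pmod4$, they become
 \[
    -\sigma(u_i+e_i)+\ell(\sigma)e_i\ =\ -\sigma u_i+\ell(-\sigma)e_i
    \ =\ g_i(-\sigma)\,,
 \]
 as $\ell(\sigma)-\sigma=\ell(-\sigma)$.
 The lemma now follows from~\eqref{Eq:choices}.
\end{proof}

Set $\Phi(s):=\varphi_1(s_1)+\dotsb+\varphi_k(s_k)$.
For each of the $m^k$ choices of odd integers $j_1,\dotsc,j_k$ between $1$ and
$2m{-}1$, Lemma~\ref{L:laps} shows that the map
\[
   \sigma\ \longmapsto\
   \Phi(j_1\tau+\epsilon_{j_1}\sigma_1,\dotsc,j_k\tau+\epsilon_{j_k}\sigma_k)
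\]
is within $\delta$ of $G$ on $[-S,S]^k$.
By Sard's Theorem, $\Phi$ has a regular value $c''$ with $|c''-c|\leq\delta$.
By Lemma~\ref{L:degree}, the equation $\Phi(s)=c''$ has at least $T_k$ solutions
in each of the $m^k$ disjoint cubes $\prod_i[j_i\tau-S,j_i\tau+S]$, and these are
non-degenerate.
In the coordinates $y_i:=e^{s_i}$, this equation is~\eqref{Eq:big} with
$c'=c''-\tau\sum_iP_{i,0}$.\qed

%
\section{Lower bounds for random supports}\label{S:random}
%

The function $\calW\mapsto X(\calW)$ is lower semicontinuous, so it is a random
variable when $\calW$ is a random support.

\begin{thm}\label{T:random}
 Fix $k\geq1$.
 With probability tending to $1$ as $n\to\infty$, a random support
 $\calW\subset\R^n$ with $n{+}k{+}1$ elements satisfies
 $X(\calW)\geq T_k\,(n/9k)^k$.
\end{thm}

This implies the Corollary of the Introduction.
Under its hypothesis there are some $n$ and some $\calW$ with
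$T_k(n/9k)^k\leq X(\calW)\leq\gamma_kn^k$.
Thus $T_k\leq(9k)^k\gamma_k$, and Lemma~\ref{L:trinomial}(2) applies.

We will obtain each vector $v_{i,j}$, up to a common scalar, as a sum of two Gale
dual vectors.
The following lemma provides such pairs, however the previous ones were chosen.

\begin{lemma}\label{L:pairs}
 Fix $k$ and $0<\theta<\frac12$.
 There is a number $R>0$ with the following property.
 Let $0<\kappa\leq R$ be fixed, and let $a_1,\dotsc,a_N$ be independent standard
 Gaussian vectors in $\R^k$.
 Then with probability tending to $1$ as $N\to\infty$, for every set $U$ of at
 most $\theta N$ indices and every $v\in\R^k$ with $|v|\leq R$, there are
 distinct indices $p,q\notin U$ with
 \[
    |a_p+a_q-v|\ \leq\ \kappa\,.
 \]
\end{lemma}

\begin{proof}[Proof of Theorem~$\ref{T:random}$]
 Set $N:=n+k$.
 The space of linear relations among $w_1,\dotsc,w_N$ is almost surely a
 $k$-plane in $\R^N$, and its distribution is invariant under the orthogonal
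 group.
 The same holds for the column span of an $N\times k$ standard Gaussian matrix,
 and there is only one invariant distribution.
 Since $X(\calW)$ depends only upon this plane, we may assume that $\calW$ has a
 Gale dual consisting of independent standard Gaussian vectors $a_1,\dotsc,a_N$.

 Let $K$ be as in Section~\ref{S:multiply} and $\eta$ as in
 Theorem~\ref{T:multiply}.
 Take $\theta:=\frac{9}{20}$, let $R$ be given by Lemma~\ref{L:pairs}, and set
 \[
    \lambda\ :=\ \frac{R}{K}\,,\qquad \kappa\ :=\ \lambda\eta\,,
    \qquad\mbox{and}\qquad m\ :=\ \Bigl\lfloor\frac{\theta N}{4k}\Bigr\rfloor\,.
 \]
 Note that $\kappa\leq R$ and that $\kappa$ does not depend upon $n$.
 Suppose that the conclusion of Lemma~\ref{L:pairs} holds.

 We construct $\eta$-admissible points $P_{i,j}$ for each $i$ in turn, by
 induction on $j$, starting from $P_{i,-1}=P_{i,0}=Q_{i,0}$.
 Suppose that $0\leq j<2m$ and that $P_{i,j-1}$ and $P_{i,j}$ have been found.
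 Then
 \[
    v\ :=\ \lambda\,(Q_{i,j+1}-2P_{i,j}+P_{i,j-1})
 \]
 has norm at most $\lambda(K-1+3\eta)\leq R$.
 Each step uses two indices, so fewer than $4km\leq\theta N$ have been used so
 far.
 Thus there are two unused indices $p,q$ with $|a_p+a_q-v|\leq\lambda\eta$.
 Define
 \[
    P_{i,j+1}\ :=\ Q_{i,j+1}\ +\ \lambda^{-1}(a_p+a_q-v)\,.
 \]
 Then $|P_{i,j+1}-Q_{i,j+1}|\leq\eta$, and the second
 difference~\eqref{Eq:second} satisfies
 \[
    \lambda\, v_{i,j}\ =\ a_p+a_q\,.
 \]

 In this way, the $2km$ vectors $\lambda v_{i,j}$ are exactly the sums of the
 Gale dual vectors over $2km$ disjoint pairs of indices.
 By Theorem~\ref{T:multiply}, a system~\eqref{Eq:big} has at least $T_km^k$
 non-degenerate solutions.
 Multiplying it by $\lambda$ and applying Proposition~\ref{P:Gale} gives
 $X(\calW)\geq T_km^k$.
 Finally, $\frac{\theta}{4}=\frac{9}{80}>\frac19$, so $m\geq n/9k$ when $n$ is
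 large.
\end{proof}

\subsection{Proof of Lemma~\ref{L:pairs}}
Let $\mu$ be the standard Gaussian measure on $\R^k$ and set
$\varepsilon:=(1-2\theta)/6$.
As translation is continuous in $L^1$, there is an $R>0$ such that
 \begin{equation}\label{Eq:shift}
   |\mu(E+b)-\mu(E)|\ \leq\ \varepsilon
 \end{equation}
for every Borel set $E$ and every $b\in\R^k$ with $|b|\leq2R$.

Tile $\R^k$ by cubes of side $\kappa/2$ centered at the points of the lattice
$\Lambda:=\frac{\kappa}{2}\Z^k$.
Almost surely no $a_p$ lies on the boundary of a cube.
Choose a finite family $\calF$ of cubes of total measure at least
$1-\varepsilon$.
By the law of large numbers, with probability tending to $1$, each cube
$C\in\calF$ contains at least $(1-\varepsilon)\mu(C)N+1$ of the vectors $a_p$.
We show that this event implies the conclusion, for all $U$ and $v$ at once.

Given $U$, call a cube {\it free} if it contains at least two vectors $a_p$ with
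$p\notin U$.
A cube $C\in\calF$ which is not free contains at least $(1-\varepsilon)\mu(C)N$
vectors with indices in $U$.
Such cubes thus have total measure at most
$\theta/(1-\varepsilon)\leq\theta+\varepsilon$, and so the union $E$ of the free
cubes satisfies $\mu(E)\geq1-\theta-2\varepsilon$.

Given $v$, choose $b\in\Lambda$ with $|b-v|\leq\kappa/4$, so that $|b|\leq2R$.
By~\eqref{Eq:shift} and the symmetry of $\mu$, we have
$\mu(b-E)\geq1-\theta-3\varepsilon$.
Therefore
\[
   \mu(E)+\mu(b-E)\ \geq\ 2-2\theta-5\varepsilon\ =\ 1+\varepsilon\,.
\]
Both $E$ and $b-E$ are unions of cubes of the tiling, so they have a cube in
common.
That is, there are two free cubes, possibly equal, whose centers sum to $b$.
Choose distinct indices $p,q\notin U$ with $a_p$ in the first and $a_q$ in the
second.
Each of these vectors is within $\kappa/4$ of the center of its cube, and so
$|a_p+a_q-v|\leq 3\kappa/4$.\qed

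\begin{rem}
 How large $n$ must be in Theorem~\ref{T:random} depends upon $\eta$, and so upon
 the conditioning of an extremal trinomial system, for which we have no estimate.
 The conditioning does not enter the constant $(9k)^{-k}$, and this is what
 makes the Corollary possible.
\end{rem}

\end{document}
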